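# Negative Schwarzian derivative in smooth conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $C^3$ interval maps with nonflat critical points are smoothly conjugate to a map with negative Schwarzian derivative. The proof rests on a duality between changes of coordinate and conformal measures of exponent 2.

## 1. Introduction

**1.1. Statement of results.** Since the work of Singer [13], much of the theory of interval maps has been written for maps with *negative Schwarzian derivative*, meaning that
$$Sf:=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2<0$$
wherever $f'\ne0$. The condition passes to iterates, because $S(g\circ f)=(Sg\circ f)(f')^2+Sf$. It does not pass to smooth conjugates, and so it has no evident dynamical meaning. The problem is to supply one: which smooth conjugacy classes contain a map with negative Schwarzian derivative?

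The main qualitative consequences of the condition were recovered for general smooth maps in [10], [11]. Kozlovski [8] found the condition itself in the first entry maps to a neighborhood of the critical value of a unimodal map, and van Strien and Vargas [14] extended this to multimodal maps. Graczyk, Sands and Świątek [5] turned the lack of invariance to advantage. They conjugated by a diffeomorphism with constant Schwarzian derivative and obtained the condition for the first return map near the critical point.

These results concern induced maps. For the map itself, the closest work that we know of is an unpublished manuscript of Graczyk and Sands [4]. As we recall it being quoted, it gives a conjugacy when all cycles are repelling. We have not seen it, and we claim no priority for that case. We know of no criterion that allows attracting or neutral cycles, although hyperbolic maps are dense [9].

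This paper gives a necessary and sufficient condition, with no restriction on the cycles. There are exactly three obstructions. Two are carried by periodic orbits. The third is carried by orbits that fall into a cycle from the infinite past, and it occurs in open sets of hyperbolic maps.

Technically, we follow [5] in using the Schwarzian derivative of the conjugacy to cancel the positive part of $Sf$. We let it be an arbitrary continuous function instead of a constant. The problem then becomes a linear inequality, which we solve by duality. Sturm theory converts the solution into a coordinate.

*Classification of conjugacy classes.* Let $I$ be a compact interval. We call a $C^3$ map $f:I\to I$ *admissible* if $f(\partial I)\subset\partial I$ and its critical points are finite in number, interior, and $C^3$ nonflat. The last condition means that near each critical point $c$ we have $f(x)=f(c)\pm|\psi(x)|^\ell$, where $\ell\ge2$ and $\psi$ is a $C^3$ diffeomorphism vanishing at $c$. The sign may depend on the side of $c$. The composition law gives a constant $\kappa>0$ such that
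$$Sf(x)\le-\kappa/(x-c)^2\quad\text{near } c.\tag{1}$$
We put $Sf(c)=-\infty$, so that $Sf:I\to[-\infty,\infty)$ is continuous.

A point $p$ of period $q$, and its cycle, are *repelling*, *neutral* or *super-attracting* according as $|Df^q(p)|$ is greater than $1$, equal to $1$ or equal to $0$.

**Definition 1.** A nonrepelling periodic point $p$ is *hidden* if there are points $a<p<b$ and an iterate $f^q$ which fixes $a,p,b$ and has no critical point in $(a,b)$.

A *full orbit* is a sequence $\mathbf x=(x_k)_{k\in\mathbb Z}$ with $f(x_k)=x_{k+1}$. If it contains no critical point, we set
$$w_k=Df^k(x_0),\qquad w_{-k}=1/Df^k(x_{-k})\qquad(k\ge0).$$

**Definition 2.** A *connection* is a full orbit without critical points which converges to a nonrepelling cycle as $k\to+\infty$ and satisfies $\sum_{k\in\mathbb Z}w_k^2<\infty$. Its *Schwarzian sum* is
$$\mathcal S(\mathbf x)=\sum_{k\in\mathbb Z}Sf(x_k)\,w_k^2\in[-\infty,\infty).$$

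**Theorem 1.** *An admissible map $f$ is $C^3$ conjugate to a map with negative Schwarzian derivative if and only if*

- (A) *no periodic point is hidden,*
- (B) *$Sf^q(p)<0$ for every neutral point $p$ of period $q$, and*
- (C) *$\mathcal S(\mathbf x)<0$ for every connection $\mathbf x$.*

*In that case the conjugacy can be chosen real-analytic.*

The necessity of (A) is Singer's argument. All three conditions are invariant under $C^3$ conjugacy.

**Corollary 1.** *If every cycle of an admissible map is repelling or super-attracting, then the map is real-analytically conjugate to one with negative Schwarzian derivative.*

Any statement about maps with negative Schwarzian derivative that is invariant under analytic conjugacy therefore extends to these maps. A recent example is the almost everywhere existence of the Lyapunov exponent for unimodal maps [1]. The next corollary applies to the maps with eventually negative Schwarzian derivative studied by Webb [16].

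**Corollary 2.** *If some iterate of an admissible map $f$ is $C^3$ conjugate to a map with negative Schwarzian derivative, then $f$ is real-analytically conjugate to such a map.*

One might expect the conclusion of Singer's theorem to be the only obstruction for hyperbolic maps. It is not.

**Proposition 1.** *Each of* (A), (B), (C) *can fail while the other two hold. Condition* (C) *fails on a $C^3$ open set of concave unimodal maps, containing polynomials, whose only cycles are a repelling fixed point and a fixed point that attracts the whole interior of $I$.*

*Potentials.* Write $L\varphi=(\varphi\circ f)(f')^2$. If $g=h\circ f\circ h^{-1}$ and $\varphi=Sh$, then
$$(Sg\circ h)(h')^2=Sf+L\varphi-\varphi.\tag{2}$$
A continuous function $\varphi:I\to\mathbb R$ is a *potential* for $f$ if $Sf+L\varphi-\varphi<0$ on $I$. Potentials are analogous to the sub-actions of ergodic optimization [7]. A potential need not be the Schwarzian derivative of a diffeomorphism of $I$, so Theorem 1 splits into two parts.

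**Theorem 2.** *An admissible map has a potential if and only if it satisfies* (B) *and* (C).

**Theorem 3.** *If an admissible map has a potential and satisfies* (A), *then it has a potential of the form $Sh$, where $h:I\to I$ is a real-analytic diffeomorphism.*

*Known estimates.* We use four published results. In each of them $f$ is admissible. The first two are Theorems A and B of [11]; see also [12, Ch. IV].

**Fact 1.** *If the iterates of an interval are pairwise disjoint, then they converge to a cycle.*

**Fact 2.** *There are $N$ and $\rho>0$ such that $|Df^q(p)|\ge1+\rho$ for every point $p$ of period $q>N$.*

The third is part of [14, Th. C]. For unimodal maps it is due to Kozlovski [8].

**Fact 3.** *A critical point which is not in the basin of a periodic attractor has a neighborhood $V$ such that $Sf^{n+1}(x)<0$ whenever $n\ge0$, $f^n(x)\in V$ and $Df^{n+1}(x)\neq0$.*

The fourth is the Koebe principle in the form of [5, Prop. 1]. For intervals $J\subset T$, put $\nu(J,T)=|J|/\operatorname{dist}(J,\partial T)$.

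**Fact 4.** *There is a continuous increasing function $\sigma$ with $\sigma(0)=0$ such that, if $f^n$ is a diffeomorphism on $T\supset J$ and $x,y\in J$, then*
$$\frac{Df^n(x)}{Df^n(y)}\ge\frac{\exp\big(-\sigma(\max_{i<n}|f^i(T)|)\sum_{i<n}|f^i(J)|\big)}{\big(1+\nu(f^n(J),f^n(T))\big)^2}.$$

**1.2. Regular points.** We call a point *regular* if its orbit converges to a cycle, and *irregular* otherwise. A point is *precritical* if its forward orbit contains a critical point. The precritical points form a countable set. The next lemma is a standard consequence of Fact 1.

**Lemma 1.1.** *Every interval contains a regular point. If an interval contains no precritical point, then all its points are regular.*

*Proof.* Let $H$ be an interval. By Fact 1 we may assume that $f^m(H)$ meets $f^{m+q}(H)$ for some $q\geq1$. Then $H'=\bigcup_{k\ge0}f^{m+kq}(H)$ is an interval and $f^q(H')\subset H'$. A fixed point of $f^q$ in $H'$ gives a preperiodic point in $H$. If there is none, then $f^q$ moves all points of $H'$ in the same direction, and their orbits converge.

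If $H$ has no precritical point, neither has $H'$. Then $f^{2q}$ is increasing on $H'$, and again all orbits converge. ∎

## 2. Duality

In this section we identify the obstructions to the existence of a potential.

**Lemma 2.1.** *A map with a potential satisfies* (B) *and* (C).

*Proof.* Put $s=Sf+L\varphi-\varphi<0$. Along a full orbit without critical points,
$$\sum_{k=m}^{n-1}s(x_k)w_k^2=\sum_{k=m}^{n-1}Sf(x_k)w_k^2+\varphi(x_n)w_n^2-\varphi(x_m)w_m^2.$$
Over one period of a neutral cycle the last two terms cancel. Along a connection they tend to zero as $m\to-\infty$ and $n\to\infty$. ∎

Together with (2), the same identity shows that the signs in (B) and (C) are conjugacy invariants.

We call a probability measure $\mu$ on $I$ *conformal* if $\int Lg\,d\mu=\int g\,d\mu$ for all continuous $g$, and hence for all Borel $g\ge0$. These are the conformal measures of exponent 2 in the sense of Sullivan [15]. Douady and Yoccoz [3] used such measures as the dual objects for twisted cohomological equations over circle diffeomorphisms.

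**Lemma 2.2.** *If $f$ has no potential, then there is a conformal measure $\mu$ with $\int Sf\,d\mu\ge0$. For this measure $Sf$ is integrable, the precritical points form a null set, and preimages of null sets are null.*

*Proof.* Consider the set of $g\in C(I)$ such that $g\ge Sf+L\varphi-\varphi$ for some $\varphi\in C(I)$. It is convex, and by assumption it misses the open cone of negative functions. The Hahn–Banach theorem gives a probability measure $\mu$ with $\int g\,d\mu\ge0$ on this set. In particular,
$$\int\max(Sf,-K)\,d\mu+\int(L\varphi-\varphi)\,d\mu\ge0$$
for all $K$ and $\varphi$. The second term is linear in $\varphi$, so it vanishes and $\mu$ is conformal. Letting $K\to\infty$ gives $\int Sf\,d\mu\ge0$.

Since $Sf$ is bounded above, it is integrable, and critical points carry no mass. Conformality gives
$$Df^n(x)^2\,\mu\{x\}\le\mu\{f^n(x)\}.\tag{3}$$
Taking for $n$ the first time at which the orbit meets a critical point, we see that precritical points carry no mass. Finally, $\int_{f^{-1}(E)}(f')^2d\mu=\mu(E)$ and $f'\ne0$ almost everywhere, which gives the last claim. ∎

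Let $\hat f$ be the shift on the space of full orbits, $(\hat f\mathbf x)_k=x_{k+1}$.

**Lemma 2.3.** *Let $\mu$ be as in Lemma 2.2. There is a probability measure $\hat\mu$ on full orbits for which $x_0$ has law $\mu$, almost no orbit contains a critical point, and*
$$\int_{\hat f^k(\Gamma)}g(x_0)\,d\hat\mu=\int_\Gamma g(x_k)\,w_k^2\,d\hat\mu\tag{4}$$
*for every Borel set $\Gamma$, every $k\in\mathbb Z$ and every Borel $g\ge0$.*

*Proof.* The probability measures $\mu_m=(Df^m)^2\mu$ satisfy $f_*\mu_{m+1}=\mu_m$. Let $\hat\mu$ be their inverse limit, so that $x_{-m}$ has law $\mu_m$. Each $\mu_m$ vanishes on precritical points.

If $G(\mathbf x)=g(x_{-m})$ with $m\ge1$, then
$$\int(G\circ\hat f)\,w_1^2\,d\hat\mu=\int g\cdot(f'\circ f^{m-1})^2\,d\mu_{m-1}=\int g\,d\mu_m=\int G\,d\hat\mu.$$
Functions of this form determine a measure on full orbits, so the identity holds for all Borel $G\ge0$. By the chain rule, $\int(G\circ\hat f^k)w_k^2\,d\hat\mu=\int G\,d\hat\mu$ for every $k\in\mathbb Z$. Take $G=\mathbf 1_{\hat f^k(\Gamma)}\,g(x_0)$. ∎

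Formula (4) also holds for $\mu$-integrable $g$. It shows in particular that $\hat f$ preserves the class of null sets.

## 3. Proof of the potential theorem

Throughout this section $f$ satisfies (B) and (C). We suppose that it has no potential, and take $\mu$ and $\hat\mu$ from Section 2. We shall show that regular and irregular points both contribute negatively to $\int Sf\,d\mu$.

Let $N$ and $\rho$ be given by Fact 2, and let $P$ be the set of points of period at most $N$. It contains every nonrepelling cycle.

**Lemma 3.1.** *The set $P$ is finite.*

*Proof.* Put $F=f^{2N!}$. Suppose that fixed points of $F$ accumulate at $p$. By Rolle's theorem, $F'(p)=1$ and $F''(p)=F'''(p)=0$, so $SF(p)=0$. But $p$ is neutral, say of period $q$, and $SF(p)$ is a positive multiple of $Sf^q(p)$. This contradicts (B). ∎

*Regular points.* Let $R$ be the set of regular points.

**Lemma 3.2.** *If $\mu(R)>0$, then $\int_RSf\,d\mu<0$.*

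*Proof.* An orbit converges to a repelling cycle only by landing on it. There are countably many such points, and (3) shows that they carry no mass. It remains to consider the points attracted to the finite set $P_0$ of nonrepelling periodic points.

We first construct a trap. Let $F=f^{2N!}$ and $p\in P_0$. If $F'(p)<1$, take a small closed neighborhood of $p$ on which $F$ is a contraction. If $F'(p)=1$, then $p$ is an isolated fixed point of $F$. In that case take $p$ together with a short closed interval on each side where $F$ moves points towards $p$. Let $Q$ be the union of the forward images of these sets. Then $f(Q)\subset Q$, every orbit converging to $P_0$ enters $Q$, and $\bigcap_nf^n(Q)=P_0$.

Put $\Gamma=\{\mathbf x: x_0\in Q,\ x_{-1}\notin Q\}$. A full orbit converging to $P_0$ either lies in exactly one of the sets $\hat f^k(\Gamma)$, $k\in\mathbb Z$, or is contained in $Q$. In the second case it is contained in $P_0$, and so is periodic.

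By (4) with $g=1$, we have $\int_\Gamma\sum_kw_k^2\,d\hat\mu\le1$. Thus almost every orbit in $\Gamma$ is a connection. By (4) with $g=Sf$, the sets $\hat f^k(\Gamma)$ together contribute
$$\int_\Gamma\mathcal S(\mathbf x)\,d\hat\mu$$
to $\int_RSf\,d\mu$. By (C), this is negative unless these sets are null.

Now let $\mathbf x$ be periodic of period $q$, with $\hat\mu\{\mathbf x\}>0$. By (4), $\hat\mu\{\hat f^k\mathbf x\}=w_k^2\,\hat\mu\{\mathbf x\}$. Taking $k=q$ shows that the cycle is neutral. Its contribution is $\hat\mu\{\mathbf x\}\,Sf^q(x_0)$, which is negative by (B). ∎

*Irregular points.* Fact 3 applies to every irregular critical point. Around each of them choose an open interval inside the neighborhood given by Fact 3. By Lemma 1.1 we may take its endpoints to be regular. Let $U$ be the union of these intervals; it may be empty.

The proof of the next lemma is in the spirit of Mañé's hyperbolicity theorem [10].

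**Lemma 3.3.** *The orbit of $\mu$-almost every irregular point visits $U$ infinitely often.*

*Proof.* Let $Z$ be the set of irregular points whose forward orbit avoids $U$. Since preimages of null sets are null, it suffices to prove $\mu(Z)=0$.

Let $Y$ be the closure of the union of the forward orbits of $P$, $\partial U$, $\partial I$ and the regular critical points. It is forward invariant, and it is a finite union of forward orbits.

We claim that $\omega(z)\not\subset Y$ for $z\in Z$. Otherwise, since $f(\omega(z))=\omega(z)$, each point of $\omega(z)$ would have an infinite backward orbit in $Y$. Infinitely many of its terms would lie on one forward orbit, which forces the point to be periodic. As $Y$ contains only finitely many cycles, $\omega(z)$ would be finite and $z$ would be regular.

It is therefore enough to show that each $y\notin Y$ has a neighborhood $O$ which almost no point of $Z$ visits infinitely often. Countably many such neighborhoods cover $I\setminus Y$.

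Fix $y\notin Y$ and $\varepsilon>0$. There is an open interval $T\ni y$, with $\overline T\cap Y=\emptyset$, such that every interval mapped diffeomorphically onto $T$ by an iterate of $f$ is shorter than $\varepsilon$. We argue as in [5, Lemma 3.3]. If there were no such $T$, we would obtain an interval $H$ and times $n_i\to\infty$ such that $f^{n_i}$ is a diffeomorphism on $H$ and $f^{n_i}(H)$ shrinks to $y$. By Lemma 1.1, every point of $H$ would converge to a cycle containing $y$. This cycle is repelling because $y\notin P$, so it attracts only countably many points, a contradiction.

Choose $\varepsilon$, then $T$, and then an open interval $O\ni y$ with regular endpoints and $\overline O\subset T$, so that
$$e^{-\sigma(\varepsilon)|I|}\,(1+\nu(O,T))^{-2}\ge(1+\rho)^{-1/2}.\tag{5}$$
Let $G$ be the closure of the forward orbits of the endpoints of $O$. It can accumulate only on nonrepelling cycles, so $G\cap O$ is finite. Irregular orbits avoid $G$. Fix one of the finitely many components $W$ of $O\setminus G$, and let $E$ be the set of points of $Z\cap W$ that return to $W$ infinitely often. We must show that $\mu(E)=0$.

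Let $z\in E$ have first return time $n$. For $0\le k\le n$, let $T_k$ be the component of $f^{-(n-k)}(T)$ containing $f^k(z)$. It misses $Y$, and hence misses $\partial I$, $\partial U$ and the regular critical points. Since $f^k(z)\notin U$, it misses $U$ too. Thus $f^n$ maps $T_0$ diffeomorphically onto $T$, and $|T_k|<\varepsilon$.

Let $J\subset T_0$ be the preimage of $W$. None of the intervals $f^k(J)$, $0\le k\le n$, meets $G\supset\partial W$. Consequently $J\subset W$, and $f^k(J)\cap W=\emptyset$ for $0<k<n$. It follows that $J,\dots,f^{n-1}(J)$ are pairwise disjoint.

As $f^n(\overline J)\supset\overline J$, the map $f^n$ has a fixed point in $\overline J$. This point is not in $P$, so $|Df^n|\ge1+\rho$ there. Fact 4 and (5) give
$$Df^n(z)^2\ge1+\rho.$$

Finally, fix $j\ge1$. Let $\Gamma_n$ be the set of full orbits with $x_0\in E$ whose $j$th return to $W$ occurs at time $n$. On $\Gamma_n$ we have $w_n^2\ge(1+\rho)^j$. The sets $\hat f^n(\Gamma_n)$ are pairwise disjoint, because $n$ can be recovered by counting visits to $W$ backwards. By (4),
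$$(1+\rho)^j\mu(E)\le\sum_n\int_{\Gamma_n}w_n^2\,d\hat\mu=\sum_n\hat\mu\big(\hat f^n(\Gamma_n)\big)\le1.$$
Since $j$ is arbitrary, $\mu(E)=0$. ∎

**Lemma 3.4.** *If $\mu(I\setminus R)>0$, then $\int_{I\setminus R}Sf\,d\mu<0$.*

*Proof.* Let $\Gamma$ be the set of full orbits with $x_0\in U\setminus R$. For $\mathbf x\in\Gamma$, let $\tau(\mathbf x)$ be the least $j\ge1$ with $x_{-j}\in U$, or $\infty$ if there is none.

The set $\hat f^{-j}(\Gamma\cap\{\tau>j\})$ consists of the irregular orbits whose first visit to $U$ at a nonnegative time occurs at time $j$. By Lemma 3.3, these sets partition the irregular orbits up to a null set. Formula (4) gives
$$\int_{I\setminus R}Sf\,d\mu=\int_\Gamma\ \sum_{0\le j<\tau}Sf(x_{-j})\,w_{-j}^2\ d\hat\mu.$$
By the composition law and Fact 3, for every $m\geq0$,
$$\sum_{j=0}^mSf(x_{-j})\,w_{-j}^2=Sf^{m+1}(x_{-m})\,w_{-m}^2<0.$$
So the integrand is nonpositive, and it is negative where $\tau<\infty$. The latter set has positive measure, since almost every irregular orbit visits $U$ twice and $\hat f$ preserves null sets. ∎

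*Proof of Theorem 2.* Necessity is Lemma 2.1. If (B) and (C) hold and there is no potential, then Lemmas 3.2 and 3.4 give $\int Sf\,d\mu<0$. This contradicts Lemma 2.2. ∎

## 4. From potentials to coordinates

For a continuous function $\varphi$, consider the equation
$$u''+\tfrac12\varphi u=0.\tag{6}$$
By classical Sturm theory [2], [6, Ch. XI], the following conditions on a compact interval $J$ are equivalent:

- no nonzero solution of (6) has two zeros in $J$;
- some solution of (6) is positive on $J$;
- $\int_J(u')^2>\frac12\int_J\varphi u^2$ for every nonzero $u\in H^1_0(J)$.

We then say that $\varphi$ is *disconjugate* on $J$. This condition is open in the uniform norm. If $u$ is a positive solution and $h'=u^{-2}$, then $Sh=\varphi$. Our task is thus to find a potential which is disconjugate on $I$.

We also use Liouville's transformation. If $u$ solves (6), then away from the critical points of $f^n$ the function $v=(u\circ f^n)\,|Df^n|^{-1/2}$ solves
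$$v''+\tfrac12(Sf^n+L^n\varphi)\,v=0.\tag{7}$$

Fix a potential $\varphi$. Call a compact interval *long* if $\varphi$ is not disconjugate on it. The lengths of long intervals are bounded below, and a limit of long intervals is long.

**Lemma 4.1.** *If $f$ has no critical point in the interior of $J$ and $f(J)$ is long, then the interior of $J$ contains a long interval.*

*Proof.* After shrinking $J=[x,y]$, we may assume that a solution $u$ of (6) vanishes at the endpoints of $f(J)$ and is positive between them. Then $v=(u\circ f)|f'|^{-1/2}$ is positive on $(x,y)$ and tends to zero at both ends. At a critical endpoint this follows from nonflatness.

Suppose that $(x,y)$ contains no long interval. Then the solution $z$ of (6) with $z(x)=0$ and $z'(x)=1$ is positive on $(x,y)$. Indeed, a zero of $z$ there would persist for the solution vanishing just to the right of $x$. By (7),
$$(z'v-zv')'=\tfrac12(Sf+L\varphi-\varphi)\,zv<0.$$
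There are points arbitrarily near $x$ where $v'>0$, so the limit of $z'v-zv'$ at $x$ is at most $0$. There are points arbitrarily near $y$ where $v'<0$, so its limit at $y$ is at least $0$. This is impossible for a strictly decreasing function. ∎

The next lemma is the only place where (A) is needed.

**Lemma 4.2.** *If $f$ satisfies* (A), *there is $M$ such that $f^M(J)$ is not long whenever $f^M$ has no critical point in the interior of $J$.*

*Proof.* Otherwise, for each $M$ choose an offending interval $J_M$. By Lemma 4.1, $f^n(J_M)$ is long for all $n\le M$. Let $J$ be the limit of a subsequence. All its iterates are long, and its interior contains no precritical point.

The lengths of the iterates are bounded below, so the interiors of some $f^m(J)$ and $f^{m+q}(J)$ meet. As in Lemma 1.1, the set $H'=\bigcup_kf^{m+kq}(\operatorname{int}J)$ is an interval without precritical points, and $F=f^{2q}$ maps $\overline{H'}$ increasingly into itself. Under iteration of $F$, the endpoints of $f^m(J)$ converge to fixed points $a$ and $b$, and $[a,b]$ is long. From now on we regard $F$ as a homeomorphism of $[a,b]$.

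Let $s$ be the least point such that $[a,s]$ is long. Applying Lemma 4.1 $2q$ times, we find a long interval in the interior of $[a,F^{-1}(s)]$. Hence $s<F^{-1}(s)$, that is, $F(s)<s$.

Let $p\le b$ be the first fixed point of $F$ to the right of $s$, and let $t\ge a$ be the greatest point such that $[t,p]$ is long. The same argument gives $F(t)>t$. Since $F(x)<x$ on $[s,p)$, we have $t<s$.

The sequence $F^k(t)$ therefore increases to a fixed point $r\in(t,s)$, and $0<F'(r)\le1$. This point is hidden, contrary to (A). ∎

*Proof of Theorem 3.* We lower the potential by pulling it back $M$ times. The critical points of $f^M$ will then cut (6) into independent problems, to which Lemma 4.2 applies.

Choose $\eta>0$ so small that $\varphi_0=\varphi-\eta$ is still a potential. For $K>0$ define an affine, order-preserving operator on $C(I)$ by
$$\mathcal T_K\,g=\max(Sf,-K)+Lg.$$
For large $K$ we have $\mathcal T_K\varphi_0<\varphi_0$. The continuous functions $\varphi_K=\mathcal T_K^M\varphi_0$ then satisfy
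$$\mathcal T_K\varphi_K\le\varphi_K\le\varphi_0.$$
As $K\to\infty$ they decrease, away from the critical points of $f^M$, to
$$\varphi_\infty=Sf^M+L^M\varphi-\eta\,(Df^M)^2.$$

We claim that $\varphi_K$ is disconjugate on $I$ for large $K$. If not, there are $K\to\infty$ and $u_K\in H_0^1(I)$ with $\int u_K^2=1$ and $\int(u_K')^2\le\frac12\int\varphi_Ku_K^2$. These functions are bounded in $H^1$. A subsequence converges weakly in $H^1$, and uniformly, to some $u\ne0$. Since $\varphi_K$ decreases with $K$, the function $u$ satisfies the same inequality for each fixed large $K$. By monotone convergence,
$$\int_I(u')^2\le\tfrac12\int_I\varphi_\infty u^2.\tag{8}$$

As $\varphi_\infty$ is bounded above, (8) shows that $\varphi_\infty u^2$ is integrable. By (1) and the composition law, $\varphi_\infty(x)\le-\kappa'/(x-c)^2$ near each critical point $c$ of $f^M$, for some $\kappa'>0$. Thus $u$ vanishes at all these points.

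Let $H$ be a component of their complement in the interior of $I$. By Lemma 4.2, equation (6) has a solution which is positive on $f^M(\overline H)$. So (7), with $n=M$, has a positive solution on $H$. It follows that
$$\int_H(v')^2\ge\tfrac12\int_H(Sf^M+L^M\varphi)\,v^2$$
for every $v\in H^1$ with compact support in $H$. Apply this to $v=\max(|u|-\delta,0)$, let $\delta\to0$, and sum over $H$. We obtain
$$\int_I(u')^2\ge\tfrac12\int_I\varphi_\infty u^2+\tfrac\eta2\int_I(Df^M)^2u^2.$$
The last term is positive, which contradicts (8) and proves the claim.

Fix such a $K$. For small $\theta>0$, the function $\tilde\varphi=(1-\theta)\varphi_K+\theta\varphi_0$ is still disconjugate on $I$. It satisfies $Sf+L\tilde\varphi\le\mathcal T_K\tilde\varphi<\tilde\varphi$, so it is a potential.

Both properties are open in the uniform norm, so we may replace $\tilde\varphi$ by a polynomial. A positive solution $u$ of the corresponding equation (6) is then analytic. Take $h$ with $h'=u^{-2}$ and compose it with an affine map so that $h(I)=I$. ∎

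## 5. Conjugacy classes

*Proof of Theorem 1.* If (A), (B) and (C) hold, Theorems 2 and 3 give a real-analytic diffeomorphism $h$ such that $Sh$ is a potential. By (2), $h\circ f\circ h^{-1}$ has negative Schwarzian derivative.

Conversely, suppose that $h$ is a $C^3$ diffeomorphism and that $g=h\circ f\circ h^{-1}$ has negative Schwarzian derivative. Then $Sh$ is a potential, and Lemma 2.1 gives (B) and (C).

For (A), let $g^q$ fix $a<p<b$ and have no critical point in $(a,b)$. By the mean value theorem, $Dg^q=1$ at some point on each side of $p$. Since $Sg^q<0$, the function $(Dg^q)^{-1/2}$ is strictly convex on $(a,b)$. Therefore $Dg^q(p)>1$. ∎

*Proof of Corollary 1.* Conditions (A) and (B) hold because there are no neutral cycles and a super-attracting point cannot be hidden.

Let $\mathbf x$ be a connection. It converges to a cycle containing a critical point $c$, say of period $q$. As $x\to c$, the ratio
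$$|Df^q(x)|\,|x-c|\,/\,|f^q(x)-c|$$
tends to the product of the critical orders along the cycle, which is at least $2$. Hence $|w_k|/|x_k-c|\to\infty$ along the times $k$ at which the orbit approaches $c$. By (1), the corresponding terms of $\mathcal S(\mathbf x)$ tend to $-\infty$. The positive terms have a finite sum, so $\mathcal S(\mathbf x)=-\infty$ and (C) holds. ∎

*Proof of Corollary 2.* Suppose that $h\circ f^n\circ h^{-1}$ has negative Schwarzian derivative, and put $\varphi=Sh$. Then $Sf^n+L^n\varphi-\varphi<0$ away from the critical points of $f^n$. Summing as in Lemma 2.1, in blocks of length $n$, gives (B) and (C) for $f$. The argument for (A) above applies to the iterate $nq$. Now use Theorem 1. ∎

*Proof of Proposition 1.* We treat the three conditions in turn.

*Failure of* (C). Let $f_0(x)=\frac32x(1-x)$ on $[0,1]$. Every admissible map $C^2$ close to $f_0$ is concave and unimodal, and its image lies to the left of its critical point. It has a repelling fixed point $0$, and a fixed point $p$ near $1/3$, with multiplier near $1/2$, which attracts $(0,1)$. Thus (A) and (B) hold.

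The full orbit through $x_0=1/6$ that lies in $(0,p)$ is a connection. Its Schwarzian sum converges geometrically, with uniform constants, and so depends continuously on the map in the $C^3$ topology.

Let $\beta$ be a smooth function with compact support and $\beta(t)=t^3$ near $0$. Put
$$f(x)=f_0(x)+K\delta^3\beta\big((x-x_0)/\delta\big).$$
For small $\delta$, the orbit of $x_0$ and the numbers $w_k$ are unchanged. Since $f_0'(x_0)=1$, the Schwarzian sum increases by exactly $6K$. Choose $K$ to make it positive, and then choose $\delta$ so small that $f$ is $C^2$ close to $f_0$. Condition (C) fails for all admissible maps $C^3$ close to $f$, and these include polynomials.

*Failure of* (B). Perturb $x(1-x)$ near $0$ in the same way, keeping it concave, so that $f'''(0)>6$. Then $0$ is neutral and $Sf(0)>0$. We have $f(x)<x$ for $x>0$, so the only full orbit is the constant one. Conditions (A) and (C) hold vacuously.

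*Failure of* (A). For small $\varepsilon>0$, the vector field $X(x)=\sin2x-\varepsilon(x-\pi/2)$ has zeros $a$ near $0$ and $b$ near $\pi$. Let $f_t$ be its flow on $[a,b]$. The attracting fixed point $\pi/2$ of $f_1$ is hidden. On the other hand,
$$\frac{d}{dt}\big(Sf_t+2(f_t')^2-2\big)=\big((X'''+4X')\circ f_t\big)(f_t')^2=-4\varepsilon\,(f_t')^2<0.$$
So the constant $2$ is a potential for $f_1$, and (B) and (C) hold by Lemma 2.1. ∎
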